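\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm,cite}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf Domain of attraction and sharp asymptotics of self-similar
  solutions of the diffusion equation with nonlinear absorption and a
  localized source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study the long-time behavior of solutions of $u_t=\Delta u-u^p+\mu$
  in $\R^d$, a model of morphogen gradient formation. For a point source,
  zero initial data and $p$ below the Serrin exponent, the ratio of the
  solution to the steady state is known to approach a self-similar
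  profile. For an arbitrary non-negative compactly supported source, we
  give a necessary and sufficient condition on the initial data for this
  to happen. We then find the exact rate of approach to the steady state
  and, for decaying data, the first correction to the profile, uniformly
  in space. The proofs use a well-posedness theorem for the problem with
  an infinitely strong source and arbitrary non-negative initial data.
  For bounded sources, we also prove asymptotic self-similarity at and
  above the Serrin exponent.
\end{abstract}

\section{Introduction}

The competition between diffusion and superlinear loss is classically
modeled by the equation
\begin{equation}\label{eq:pde}
  u_t=\Delta u-u^p,\qquad (x,t)\in\R^d\times(0,\infty),
\end{equation}
with $p>1$ and $u\ge0$. Much of its theory is organized around singular
solutions. A Dirac mass is an admissible initial datum exactly when
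$p<1+2/d$ \cite{BF}. In that range there is also a self-similar very
singular solution \cite{BPT}, which governs the long-time behavior of
solutions with rapidly decaying data \cite{KP}.

A different picture emerges when the substance is supplied continuously.
This is the case for morphogens, signaling molecules that are secreted in a
small part of an embryonic tissue and convey positional information to its
cells. If a morphogen promotes its own degradation \cite{Eldar}, one is led
to the problem
\begin{equation}\label{eq:u}
  u_t=\Delta u-u^p+\mu\quad\text{in }\R^d\times(0,\infty),
  \qquad u(\cdot,0)=u_0 .
\end{equation}
Here $\mu\ne0$ is a non-negative finite measure with compact support, and
$0\le u_0\in L^1_\loc(\R^d)$. The half-line problem with the boundary flux
$u_x(0,t)=-\alpha$ corresponds to $d=1$, $\mu=2\alpha\delta$ and even $u_0$.

The steady state $v\ge0$ solves
\begin{equation}\label{eq:v}
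  -\Delta v+v^p=\mu\quad\text{in }\R^d .
\end{equation}
Point sources are admissible only for $p<p^*$, where the Serrin exponent is
$p^*=d/(d-2)$ for $d\ge3$ and $p^*=\infty$ for $d\le2$ \cite{BP,BB}. Set
\begin{equation}\label{eq:V}
  m=\frac2{p-1},\qquad k=m+2-d,\qquad V(x)=L|x|^{-m},\qquad L^{p-1}=mk .
\end{equation}
The condition $p<p^*$ means that $k>0$. In that case $V$ is a singular
stationary solution of \eqref{eq:pde}, and $v/V\to1$ at infinity \cite{V81}.

Following the numerical observations in \cite{MGS}, Gordon and Muratov
\cite{GM12} proved that for $d=1$, a point source and $u_0=0$,
\begin{equation}\label{eq:old}
  \frac{u(x,t)}{v(x)}\to\phi(\zeta)\quad\text{as $t\to\infty$ with }
  \zeta=\ln\frac{|x|}{\sqrt t}\text{ fixed}.
\end{equation}
They constructed the profile $\phi$ variationally, showed that it is unique
in a weighted Sobolev space, and called $U=V\phi$ an ultra-singular
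solution. Their barriers give an error $O(t^{-1/2})$ in \eqref{eq:old}. In
\cite{GM15} they extended \eqref{eq:old} to $d\ge2$ and $p<p^*$, again for a
point source and $u_0=0$. The barriers used there contain an unspecified
small exponent, and the theorem gives no rate. To our knowledge, these are
the strongest results on \eqref{eq:old} to date. Well-posedness of the
singular problem with general initial data, global stability of $U$, and
time-dependent sources are listed as open questions in \cite{GM12}.

In this paper we address these questions and determine the error in
\eqref{eq:old}. Let $\beta$ and $-\sigma$ be the roots of
$\nu^2-(m+k)\nu-2k=0$, that is,
\begin{equation}\label{eq:roots}
  \beta=\sigma+m+k,\qquad
  \sigma=\tfrac12\Big(\sqrt{(m+k)^2+8k}-m-k\Big).
\end{equation}
Then $\sigma=1$ for $d=1$, and $0<\sigma<1$ for $d\ge2$. For every $d\ge1$,
every $1<p<p^*$ and every source $\mu$ as above, we prove the following.
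\begin{itemize}
\item The problem with an infinitely strong source has exactly one solution
  for any non-negative locally integrable data. No self-similarity, symmetry
  or growth condition is needed (Theorem~\ref{t:sing}).
\item The convergence \eqref{eq:old} holds if and only if the rescaled data
  tend to zero in an explicit capacitary sense (Theorem~\ref{t:conv}).
\item For all such data, $t^{\beta/2}(v-u)$ converges to a positive function
  that does not depend on $u_0$ (Theorem~\ref{t:in}).
\item If $u_0=o(|x|^{-m-\sigma})$, then uniformly in $\R^d$
  \[
    u/v=\phi(\zeta)-c\,t^{-\sigma/2}\psi(\zeta)+o(t^{-\sigma/2}).
  \]
  The function $\psi>0$ depends only on $d$ and $p$. The source enters only
  through the constant $c$, which is positive for point sources
  (Theorem~\ref{t:out}).
\end{itemize}
For example, when $d=p=2$ the two rates are $t^{-(\sqrt2+1)}$ and
$t^{-(\sqrt2-1)}$. We also show that for bounded sources \eqref{eq:old}
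persists, with an explicit profile, for all $p\ge p^*$
(Theorem~\ref{t:super}). This includes the Ginzburg--Landau case $d=p=3$,
which is singled out in \cite{GM15} as lying beyond the results there.

Several of our tools have earlier origins. The rescaling method is that of
Kamin and Peletier \cite{KP}. The use of convexity and time shifts to prove
uniqueness follows Marcus and V\'eron \cite{MV99,V11}. The duality and the
truncated test functions behind Theorem~\ref{t:conv} are adapted from the
capacity theory of \cite{BP,MV13}. Matching inner and outer barriers around
a singular steady state is familiar from the equation with a power source,
see \cite{FWY}. Solutions of \eqref{eq:pde} with persistent singularities
on moving points and submanifolds were studied in \cite{TY,TYam}. The
uniqueness theorem in \cite{TYam} concerns initial data that already carry
the singularity, which Theorem~\ref{t:sing} does not require.

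Some questions remain. We do not identify the term of order $1/t$ in $u/v$,
at which a shift in time should reveal the influence of rapidly decaying
data. For $p\ge p^*$ we determine neither the rates nor the full domain of
attraction.

The singular problem is solved in Sec.~\ref{s:sing}. The domain of
attraction is described in Sec.~\ref{s:long}, and the rates are obtained in
Sec.~\ref{s:rates}. In these three sections $1<p<p^*$. The remaining powers
are treated in Sec.~\ref{s:super}.

\section{Singular solutions and the self-similar profile}\label{s:sing}

We write $r=|x|$, $\jx=1+|x|$, $Q=(\R^d\setminus\{0\})\times(0,\infty)$ and
$\Theta(t)=((p-1)t)^{-m/2}$, and fix $R_0$ with
$\operatorname{supp}\mu\subset B_{R_0}$. The letters $C$ and $c_0$ denote
positive constants, and $f\asymp g$ means $c_0g\le f\le Cg$. Suprema are
essential. Solutions of \eqref{eq:u} and \eqref{eq:v} are non-negative
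distributional solutions with
$u\in C([0,\infty);L^1_\loc)\cap L^p_\loc(\R^d\times[0,\infty))$ and
$v\in L^p_\loc$. Their existence is classical \cite{BP,BB,B84}, and their
uniqueness follows from Lemma~\ref{l:KO} below. The exponents in
\eqref{eq:roots} arise from the identity
\begin{equation}\label{eq:euler}
  (-\Delta+pV^{p-1})\,r^{\nu-m}=(\beta-\nu)(\nu+\sigma)\,r^{\nu-m-2}.
\end{equation}

Let $E=1$ for $d=1$, $E=|\ln r|$ for $d=2$, and $E=r^{2-d}$ for $d\ge3$.
Note that $V/E\to\infty$ as $x\to0$. An infinitely strong source is
described by the problem
\begin{equation}\label{eq:uu}
  \left\{\begin{array}{ll}
    u_t=\Delta u-u^p,\quad u\ge0 & \text{classically in }Q,\\[2pt]
    u(x,t)/E(x)\to\infty & \text{as $x\to0$, locally uniformly in $t>0$},\\[2pt]
    u(\cdot,t)\to u_0 & \text{in $L^1_\loc(\R^d\setminus\{0\})$ as $t\to0$}.
  \end{array}\right.
\end{equation}

\begin{theorem}\label{t:sing}
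  For every $0\le u_0\in L^1_\loc(\R^d\setminus\{0\})$, problem
  \eqref{eq:uu} has exactly one solution. For $u_0=0$ this solution is
  $U=V(x)\phi(\zeta)$, where
  \begin{equation}\label{eq:phi}
    \phi''+\Big(\frac{e^{2\zeta}}2-m-k\Big)\phi'+mk(\phi-\phi^p)=0,
    \qquad 0<\phi<1,\quad\phi'<0 .
  \end{equation}
  As $\zeta\to+\infty$, the functions $\phi,\phi',\phi''$ are
  $O(e^{-N\zeta})$ for every $N$. As $\zeta\to-\infty$, we have
  $\phi',\phi''=O(e^{\beta\zeta})$ and
  $e^{-\beta\zeta}(1-\phi)\to\kappa$ for some $\kappa>0$.
\end{theorem}

By uniqueness, $\phi$ is the profile of \cite{GM12,GM15}. We prepare for
the proof with two lemmas. Call $z\ge0$ a \emph{subsolution} in an open set
if $z\in L^p_\loc$ and $z_t-\Delta z+z^p\le0$ there in distributions. Kato's
inequality and the bound $a^p-b^p\ge(a-b)^p$ for $a\ge b\ge0$ show that, for
non-negative $z_1,z_2\in L^p_\loc$,
\begin{equation}\label{eq:kato}
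  (\partial_t-\Delta)z_1+z_1^p\le(\partial_t-\Delta)z_2+z_2^p
  \quad\Longrightarrow\quad (z_1-z_2)_+\text{ is a subsolution}.
\end{equation}
The first lemma is the standard Keller--Osserman estimate, cf.\
\cite{BF,B84}.

\begin{lemma}\label{l:KO}
  A subsolution $z$ in $B_{2R}(x_0)\times(0,T)$ satisfies
  $z\le\Theta(t)+CR^{-m}$ in $B_R(x_0)\times(0,T)$. If also
  $z(\cdot,t)\to0$ in $L^1_\loc$ as $t\to0$, then
  $z\le C_NR^{-m}(t/R^2)^N$ there for every $N\ge0$. In particular, a
  subsolution in $\R^d\times(0,T)$ is at most $\Theta$, and it vanishes if
  its initial data do.
\end{lemma}

\begin{proof}
  By scaling we take $R=1$ and $x_0=0$. Mollification preserves subsolutions
  by Jensen's inequality, so the classical comparison principle applies. For
  large $K$, the function $K(3-r^2)^{-m}+\Theta(t)$ is a supersolution of
  \eqref{eq:pde} in $B_{\sqrt3}$ that is infinite on the parabolic boundary.
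  This gives the first bound. For zero data, the spatial mollifications of
  $z$ tend to zero locally uniformly as $t\to0$, so $\Theta$ may be omitted.
  Then $z$ is a bounded subsolution of the heat equation in $B_{3/2}$ with
  zero data, and is $O(e^{-c_0/t})$ in $B_1$. The last assertion follows by
  letting $R\to\infty$.
\end{proof}

By \eqref{eq:kato} and Lemma~\ref{l:KO}, solutions of \eqref{eq:u} depend
monotonically on $\mu$ and $u_0$, and for all initial data
\begin{equation}\label{eq:univ}
  |u(x,t)-v(x)|\le\Theta(t).
\end{equation}
The same two facts give the following comparison principle.
\begin{itemize}
\item[(C)] Let $z$ be a subsolution in $Q$ with zero initial data in
  $L^1_\loc(\R^d\setminus\{0\})$, and let $\bar z\ge0$ be a classical
  supersolution of \eqref{eq:pde} in $Q$. Suppose that for each $T$ we have
  $z\le\bar z$ for all small $|x|$ and $0<t<T$. Then $z\le\bar z$ in $Q$.
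\end{itemize}

The second lemma describes the tail of the steady state. We set
$v_\lambda(x)=\lambda^mv(\lambda x)$, and write $v^{(\alpha)}$ for the steady
state with $\mu=\alpha\delta$.

\begin{lemma}\label{l:v}
  We have $v\ge c_0\jx^{-m}$, and there is $c\in\R$ such that
  \begin{equation}\label{eq:tail}
    \lambda^\sigma\big(v_\lambda/V-1\big)\to-c\,r^{-\sigma}
    \quad\text{in }C^1_\loc(\R^d\setminus\{0\})\text{ as }\lambda\to\infty .
  \end{equation}
  For $d=1$, the constant $c$ may take different values on the two
  half-lines. If $\mu=\alpha\delta$, then $c=c_1\alpha^{-\sigma/k}$ with
  $c_1>0$. Moreover, $v^{(\alpha)}\le C_\alpha E$ near the origin, and
  $v^{(\alpha)}\uparrow V$ as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
  Kato's inequality gives $(1-\Delta)\min(v,1)\ge0$, so $v$ is bounded away
  from zero on compact sets. Outside $B_{R_0}$ it is smooth, and it tends to
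  zero at infinity by Lemma~\ref{l:KO}. For $K>0$, the function
  $V+Kr^{-m-\sigma}$ is a stationary supersolution by \eqref{eq:euler} and
  convexity. For a lower bound we use a variant of a barrier from
  \cite{GM15}. Put $f=(1+Kr^{-\sigma})^{-m/2}$, $g=1-f^{p-1}$ and
  $\tau=\ln r$. Then $f_\tau=\frac m2\sigma fg$ and
  $f_{\tau\tau}\ge-\frac m2\sigma^2fg$, so
  \[
    \frac{r^2}V\big(\Delta(Vf)-(Vf)^p\big)
    =f_{\tau\tau}-(m+k)f_\tau+mkfg
    \ge\frac m2\big(2k-(m+k)\sigma-\sigma^2\big)fg=0 .
  \]
  Comparison in $\{r>2R_0\}$ with $K$ large gives
  $z:=v-V=O(r^{-m-\sigma})$. This proves the lower bound on $v$, and shows
  that $(-\Delta+pV^{p-1})z=O(r^{-m-2\sigma-2})$.

  By \eqref{eq:euler} and variation of parameters, the spherical mean of $z$
  equals $-cLr^{-m-\sigma}+O(r^{-m-2\sigma})$ for some $c$. For $d=1$ this
  applies to $z$ itself on each half-line. By elliptic estimates, the family
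  $\lambda^{m+\sigma}z(\lambda x)$ is precompact in
  $C^1_\loc(\R^d\setminus\{0\})$. Every limit solves
  $(-\Delta+pV^{p-1})z_\infty=0$ and is bounded by $Cr^{-m-\sigma}$ for all
  $r>0$. Its coefficient along a non-constant spherical harmonic is a
  combination of two powers of $r$, both different from $r^{-m-\sigma}$, and
  therefore vanishes. Hence $z_\infty=-cLr^{-m-\sigma}$, which is
  \eqref{eq:tail}.

  Now let $\mu=\alpha\delta$. Subtracting from $v$ the fundamental solution
  of $-\Delta$ multiplied by $\alpha$ leaves a subharmonic function, so
  $v\le C_\alpha E$ near the origin. The maximum principle gives $v<V$. By
  convexity, $V-v$ is a positive supersolution for $-\Delta+pV^{p-1}$. Thus
  $V-v\ge c_0r^{-m-\sigma}$ for $r\ge1$, and $c>0$. The remaining assertions
  follow from $v^{(\alpha)}=(v^{(1)})_\lambda$ with $\lambda^k=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sing}]
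  We divide the argument into five steps.

  \step1 Let $u_n$ solve \eqref{eq:u} with the source $n\delta$ and the data
  $u_0\mathbf 1_{\{r>1/n\}}$. This sequence increases, and
  $|u_n-v^{(n)}|\le\Theta$. Its limit $u$ is a classical solution in $Q$ with
  $|u-V|\le\Theta$, so the second condition in \eqref{eq:uu} holds. Given a
  closed ball not containing the origin, fix $j$ large. For $n\ge j$, the
  difference $u_n-u_j$ is a subsolution with zero data in a larger ball.
  Lemma~\ref{l:KO} gives $0\le u-u_j\le Ct$ in the given ball, so $u$ attains
  the data $u_0$. This proves existence. For $u_0=0$ we denote $u_n$ and $u$
  by $U_n$ and $U$. Since $U_n\le v^{(n)}$, we have
  \begin{equation}\label{eq:Ubd}
    V-\Theta\le U\le V .
  \end{equation}

  \step2 Let $u$ satisfy the first two conditions in \eqref{eq:uu}, and let
  $\eps>0$. Since $U_n\le C_nE$ near the origin, (C) gives
  $U_n(x,t)\le u(x,t+\eps)$. Letting $n\to\infty$ and then $\eps\to0$, we
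  obtain $U\le u$. The choice $u=U$ also shows that $U_t\ge0$.

  \step3 We claim that every subsolution $z$ in $Q$ with zero initial data
  satisfies $z\le U$. Lemma~\ref{l:KO} gives $z\le Cr^{-m}$. Hence (C) applies
  with $\bar z=V+\eps r^{-m-\sigma}$, and $z\le V$. Next,
  $(1+\eps)U(x,t+\eps)$ is a supersolution. By \eqref{eq:Ubd}, it exceeds $V$
  for small $|x|$ and all $t>0$. We apply (C) once more and let $\eps\to0$.

  \step4 Let $u$ and $\hat u$ solve \eqref{eq:uu} with the same data, and put
  $z=(u-\hat u)_+$. By Step 2, $\hat u\ge U$. Kato's inequality and convexity
  give
  \[
    z_t-\Delta z\le-\big((\hat u+z)^p-\hat u^p\big)\le-\big((U+z)^p-U^p\big).
  \]
  Thus $U+z$ is a subsolution in $Q$ with zero data, and $z=0$ by Step 3.
  This proves uniqueness.

  \step5 By uniqueness, $U$ is invariant under orthogonal transformations and
  under the scaling $U\mapsto\lambda^mU(\lambda x,\lambda^2t)$. Hence
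  $U=V\phi(\zeta)$, and substitution gives the equation in \eqref{eq:phi}.
  From \eqref{eq:Ubd} and $U_t\ge0$ we get $0\le1-\phi\le Ce^{m\zeta}$ and
  $\phi'\le0$. The decay at $+\infty$ follows from Lemma~\ref{l:KO} and
  interior estimates for $U$, extended by zero to $t<0$. In particular,
  $\phi$ is not constant, so $0<\phi<1$ by uniqueness for the ODE. At a zero
  of $\phi'$ we would have $\phi''<0$, which is incompatible with
  $\phi'\le0$.

  Finally, $g=1-\phi$ solves
  \[
    g''-\big(m+k+O(e^{2\zeta})\big)g'-\big(2k+O(e^{m\zeta})\big)g=0
    \quad\text{as }\zeta\to-\infty .
  \]
  The perturbations are integrable. By Levinson's theorem
  \cite[Ch.~3]{CL}, this linear equation has a basis of solutions asymptotic,
  together with their derivatives, to $e^{\beta\zeta}$ and
  $e^{-\sigma\zeta}$. Being bounded and positive, $g$ is a positive multiple
  of the first one.
\end{proof}

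\section{Long time behavior for general initial data}\label{s:long}

Let $u$ and $v$ solve \eqref{eq:u} and \eqref{eq:v}, and set
\[
  F(x,t)=\frac{u(x,t)}{v(x)},\qquad \Phi(x,t)=\phi(\zeta).
\]
By \eqref{eq:univ} and Lemma~\ref{l:v}, for all initial data
\begin{equation}\label{eq:F1}
  |F-1|\le C\big(\jx/\sqrt t\,\big)^m .
\end{equation}
Whether $F$ approaches $\Phi$ is decided by the rescaled data
\[
  f_\lambda(x)=\lambda^mu_0(\lambda x)\mathbf 1_{\{1<|x|<2\}} .
\]
Their mass is not always the right measure of size, because absorption can
destroy a concentrated mass almost instantly. Write
$\mathcal Tg(x,t)=e^{t\Delta}g(x)$, and let $\|\cdot\|_s$ denote the norm of
$L^s(\R^d\times(0,1))$. For $0\le f\in L^1(\R^d)$ we define
\begin{equation}\label{eq:J}
  J(f)=\sup_{0\le g\le f}j(g),\qquad
  j(g)=\int_{\R^d}g\,dx-\frac1p\|\mathcal Tg\|_p^p .
\end{equation}
Clearly $0\le J(f)\le\int f$.

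\begin{theorem}\label{t:conv}
  The following statements are equivalent:
  \begin{itemize}
  \item[(i)] $\sup_{|x|\le M\sqrt t}|F-\Phi|\to0$ as $t\to\infty$, for every
    $M>0$;
  \item[(ii)] $F(x\sqrt t,t)\to\phi(\ln|x|)$ as $t\to\infty$, for every
    $x\ne0$;
  \item[(iii)] $J(f_\lambda)\to0$ as $\lambda\to\infty$.
  \end{itemize}
  If $|x|^mu_0(x)\to0$ as $|x|\to\infty$, then they hold, and
  $\sup_{\R^d}|F-\Phi|\to0$.
\end{theorem}

To use (iii) we need a dual form of $J$. Let $q=p/(p-1)$.

\begin{lemma}\label{l:dual}
  Given $0\le f\in L^1(\R^d)$ and $\eps>0$, there is
  $0\le h\in C_c^\infty(\R^d\times(0,1))$ such that the function
  $\eta(\cdot,t)=\int_t^1e^{(s-t)\Delta}h(\cdot,s)\,ds$ satisfies
  \begin{equation}\label{eq:dual}
    \int f\,(1-\eta(\cdot,0))_+\,dx+\frac1q\|h\|_q^q\le J(f)+\eps .
  \end{equation}
  Moreover, $\|\eta(\cdot,t)\|_{L^q}\le\|h\|_q$ and
  $\iint_{\{\eta<1\}}|\nabla\eta|^{2q}\le C\|h\|_q^q$, with $C=C(d,p)$.
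\end{lemma}

\begin{proof}
  The set $\{0\le g\le f\}$ is convex and weakly compact in $L^1$. The
  functional $j$ is concave and, by Fatou's lemma, upper semicontinuous. Hence
  it has a maximizer $g_*$. Take first $h=(\mathcal Tg_*)^{p-1}\in L^q$. For
  bounded $0\le g\le f$, the derivative of $j(g_*+s(g-g_*))$ at $s=0^+$ is
  non-positive. Since $\iint h\,\mathcal Tg=\int g\,\eta(\cdot,0)$, this reads
  \[
    \int g\,(1-\eta(\cdot,0))\le\int g_*-\|\mathcal Tg_*\|_p^p
    =J(f)-\frac1q\|h\|_q^q .
  \]
  Taking $g=\min(f,n)\mathbf 1_{\{\eta(\cdot,0)<1\}}$ and letting
  $n\to\infty$ gives \eqref{eq:dual} with $\eps=0$. The bound
  $\|\eta(\cdot,t)\|_{L^q}\le\|h\|_q$ follows from H\"older's inequality. By
  this bound and dominated convergence, we may replace $h$ by a smooth
  compactly supported approximation at the cost of $\eps$.

  The last estimate is Maz'ya's truncation inequality \cite{Maz}. Let
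  $I=\iint|\partial_i\eta|^{2q}(1+\eta)^{-q}$. Integration by parts and
  H\"older's inequality give
  \[
    I=\frac{2q-1}{q-1}\iint|\partial_i\eta|^{2q-2}(1+\eta)^{1-q}\,
    \partial_i^2\eta\le CI^{1-1/q}\|\partial_i^2\eta\|_q .
  \]
  Since $-\eta_t-\Delta\eta=h$, parabolic $L^q$ theory \cite{LSU} gives
  $\|D^2\eta\|_q\le C\|h\|_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
  Put $u_\lambda(x,t)=\lambda^mu(\lambda x,\lambda^2t)$. This function solves
  \eqref{eq:u} with a source supported in $B_{R_0/\lambda}$. We show that each
  of (i)--(iii) is equivalent to
  \begin{equation}\label{eq:resc}
    u_\lambda\to U\quad\text{locally uniformly in $Q$ as }\lambda\to\infty .
  \end{equation}

  \step1 We have $|u_\lambda-v_\lambda|\le\Theta$ and $v_\lambda\to V$. By
  interior estimates, $u_\lambda$ is precompact in $C_\loc(Q)$ as
  $\lambda\to\infty$. Every limit point $\tilde u$ obeys
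  $|\tilde u-V|\le\Theta$, and so satisfies the first two conditions in
  \eqref{eq:uu}. Since $F(\lambda x,\lambda^2t)=u_\lambda/v_\lambda$,
  statement (ii) is equivalent to \eqref{eq:resc}. Clearly (i) implies (ii).
  Conversely, \eqref{eq:resc} with $\lambda=\sqrt t$ gives uniform convergence
  for $\eps\le|x|/\sqrt t\le M$. For $|x|\le\eps\sqrt t$ and $t\ge\eps^{-2}$
  we have $|F-\Phi|\le C\eps^m$ by \eqref{eq:F1}. This proves (i).

  \step2 Assume \eqref{eq:resc}. Let $0\le g\le f_\lambda$ and $j(g)\ge0$. As
  $g$ is supported in $\overline B_2$, we have
  $\|\mathcal Tg\|_p\ge c_0\int g$, and therefore $\int g\le C$. With
  $\theta=p^{-1/(p-1)}$, set
  \[
    z(\cdot,t)=\theta e^{t\Delta}g
    -\theta^p\int_0^te^{(t-s)\Delta}(e^{s\Delta}g)^p\,ds,\qquad 0<t<1 .
  \]
  Then $z_t-\Delta z=-(\theta\mathcal Tg)^p\le-z_+^p$. So $z_+$ is a
  subsolution with the data $\theta g\le u_\lambda(\cdot,0)$, and
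  $z\le u_\lambda$. Let $D=\{\frac12<r<3\}$, and let $\omega(t)$ be the mass
  of the heat kernel outside $B_{1/2}$. Integrating over $D$, we find
  \[
    \int_Du_\lambda(x,t)\,dx
    \ge\theta\Big((1-\omega(t))\int g-\frac1p\|\mathcal Tg\|_p^p\Big)
    \ge\theta\big(j(g)-C\omega(t)\big).
  \]
  Hence $\limsup_{\lambda\to\infty}J(f_\lambda)\le
  \theta^{-1}\int_DU(x,t)\,dx+C\omega(t)$. Letting $t\to0$ gives (iii).

  \step3 Assume (iii), and let $u_\lambda\to\tilde u$ along a sequence. Take
  $h$ and $\eta$ from Lemma~\ref{l:dual} with $f=f_\lambda$ and
  $\eps=1/\lambda$. Fix $\chi\in C_c^\infty(\{1<r<2\})$ with $0\le\chi\le1$,
  and put
  \[
    \xi=\big(\chi\,(1-\eta)_+\big)^{2q}.
  \]
  This is a $C^2$ function, because $2q>2$. Since $2q-2=2q/p$,
  differentiation gives
  \[
    |\xi_t+\Delta\xi|\le C\xi^{1/p}\big(1+h+|\nabla\eta|^2\big).
  \]
  For $\lambda>R_0$ the source vanishes on the support of $\chi$, and Young's
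  inequality yields
  \[
    \frac d{dt}\int u_\lambda\xi
    =\int\big(u_\lambda(\xi_t+\Delta\xi)-u_\lambda^p\xi\big)
    \le C\int_{\{\xi>0\}}\big(1+h^q+|\nabla\eta|^{2q}\big).
  \]
  We integrate in time and use Lemma~\ref{l:dual} to obtain
  \[
    \int(u_\lambda\xi)(x,t)\,dx\le Ct+C\big(J(f_\lambda)+1/\lambda\big),
    \qquad 0<t<1 .
  \]
  As $\lambda\to\infty$ we have $\eta(\cdot,t)\to0$ in $L^q$, so
  $\int\tilde u(x,t)\chi^{2q}\,dx\le Ct$. Thus every limit point has zero
  initial data in $\{1<r<2\}$. The set of limit points is invariant under
  rescaling, so the same holds in all of $\R^d\setminus\{0\}$. By
  Theorem~\ref{t:sing}, $\tilde u=U$, which proves \eqref{eq:resc}.

  \step4 Suppose that $|x|^mu_0\to0$. Then $\int f_\lambda\to0$, so (iii)
  holds. For large $|x|$, let $a(x)$ be the supremum of $u_0$ over
  $B_{|x|/2}(x)$. In this ball $(u-a(x))_+$ is a subsolution with zero data.
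  Lemma~\ref{l:KO} gives
  \begin{equation}\label{eq:far}
    F(x,t)\le C|x|^ma(x)+Ct/|x|^2 .
  \end{equation}
  Hence both $F$ and $\Phi$ are uniformly small for $|x|\ge M\sqrt t$ when $M$
  and $t$ are large. Together with (i), this proves the last assertion.
\end{proof}

\begin{remark}
  Condition (iii) always follows from
  \begin{equation}\label{eq:mass}
    \lambda^{m-d}\int_{\lambda<|x|<2\lambda}u_0\,dx\to0
    \quad\text{as }\lambda\to\infty .
  \end{equation}
  For $p<1+2/d$ the two are equivalent. Indeed,
  $\|\mathcal Tg\|_p\le C\int g$ in that range, and taking a multiple of $f$
  in \eqref{eq:J} gives $J(f)\ge c_0\min(1,\int f)$. For $p\ge1+2/d$,
  condition (iii) is strictly weaker. It holds for every $u_0$, however large,
  supported in the balls $B_1(2^ne_1)$, $n\in\mathbb N$. Otherwise the
  maximizers in \eqref{eq:J} would converge along a sequence to a non-zero
  atomic measure whose heat extension lies in $L^p(\R^d\times(0,1))$, which is
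  impossible for such $p$.
\end{remark}

\begin{remark}
  The equivalence of (iii) and \eqref{eq:resc} persists for a source
  $\alpha(t)\delta$, where $\alpha\ge0$ is locally bounded and
  $t^{k/2}\alpha(t)\to\infty$. Precompactness follows from Lemma~\ref{l:KO}.
  Given $n$ and $\eps$, the rescaled strength $\lambda^k\alpha(\lambda^2t)$
  exceeds $n$ on $(\eps,1/\eps)$ for large $\lambda$, and then
  $u_\lambda\ge v^{(n)}-\Theta(t-\eps)$ on that interval. Hence
  $\tilde u\ge V-\Theta$, and Steps 2 and 3 apply unchanged. The threshold is
  sharp. If $t^{k/2}\alpha(t)$ is bounded, then
  $\tilde u\le v^{(n)}+\Theta(t-1)$ for some $n$ and all $t>1$, so
  $\tilde u\ne U$.
\end{remark}

\section{Sharp rates of convergence}\label{s:rates}

We first consider the region $|x|\ll\sqrt t$, in which the steady state has
already been established. Set $\gamma=\beta-m=k+\sigma$.

\begin{theorem}\label{t:in}
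  There is a unique positive continuous solution of $\Delta w=pv^{p-1}w$ in
  $\R^d$ such that $w/r^\gamma\to1$ at infinity. If the equivalent statements
  of Theorem~\ref{t:conv} hold, then
  \[
    \lim_{\delta\to0}\ \limsup_{t\to\infty}\ \sup_{|x|\le\delta\sqrt t}
    \left|t^{\beta/2}\,\frac{v(x)-u(x,t)}{w(x)}-\kappa L\right|=0 .
  \]
  In particular, $t^{\beta/2}(v-u)\to\kappa Lw$ locally uniformly in $\R^d$.
\end{theorem}

\begin{proof}
  We construct $w$, build barriers from its powers, and match them to
  Theorem~\ref{t:conv}.

  \step1 Since $\Delta v$ is a measure, $v\in L^s_\loc$ for all $s<p^*$. Hence
  $v^{p-1}\in L^s_\loc$ for some $s>\max(1,d/2)$. So the equation for $w$ has
  a continuous solution $w_n\ge0$ in $B_n$ with boundary value $n^\gamma$. By
  Lemma~\ref{l:v}, $v^{p-1}=V^{p-1}(1+O(r^{-\sigma}))$. Therefore
  \eqref{eq:euler} shows that, for $R$ large and $K=R^{\sigma/2}$, the
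  functions $r^{-m}$ and $r^\gamma+Kr^{\gamma-\sigma/2}$ are supersolutions in
  $\{r>R\}$, while $r^\gamma-Kr^{\gamma-\sigma/2}$ is a subsolution. With
  $M_n=\max_{r=R}w_n$ we obtain
  \[
    r^\gamma-Kr^{\gamma-\sigma/2}\le w_n\le
    r^\gamma+Kr^{\gamma-\sigma/2}+M_n(R/r)^m,\qquad R\le r\le n .
  \]
  As $w_n$ is subharmonic, $M_n\le\max_{r=2R}w_n\le C+2^{-m}M_n$. Thus $M_n$
  is bounded, and a subsequence of $w_n$ converges to the required $w$. It is
  positive by Harnack's inequality, so $w\asymp\jx^\gamma$. The maximum
  principle gives $\hat w\le(1+\eps)w$ for any other solution $\hat w$ and any
  $\eps>0$. This proves uniqueness.

  \step2 The difference $W=v-u$ satisfies $PW=0$, where
  \begin{equation}\label{eq:b}
    P=\partial_t-\Delta+b,\qquad
    b=p\int_0^1\big(v+s(u-v)\big)^{p-1}ds\ge0 .
  \end{equation}
  Put $\rho=w^{1/\gamma}/\sqrt t\asymp\jx/\sqrt t$. We work in the region
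  $|x|\le\delta\sqrt t$, $t\ge\delta^{-2}$ with $\delta$ small. There
  $\rho\le C\delta$, and $b=pv^{p-1}(1+O(\rho^m))$ by \eqref{eq:F1}. Also,
  $1/t\le C\rho^2v^{p-1}$ by Lemma~\ref{l:v}. Let $\eps=\frac12\min(m,2)$. We
  have $\Delta w^{1+\eps/\gamma}\ge(1+\eps/\gamma)pv^{p-1}w^{1+\eps/\gamma}$.
  Hence, for $a\in\{\beta/2,\beta/2+1\}$,
  \begin{align*}
    |P(t^{-a}w)|&\le C(\rho^2+\rho^m)\,v^{p-1}t^{-a}w,\\
    P(t^{-a}w\rho^\eps)&\le\big(-p\eps/\gamma+C\rho^m\big)\rho^\eps\,
    v^{p-1}t^{-a}w .
  \end{align*}
  It follows that, for small $\delta$, the positive functions
  $Z_a^\pm=t^{-a}w(1\mp\rho^\eps)$ satisfy $\pm PZ_a^\pm\ge0$ in
  distributions.

  \step3 By Theorem~\ref{t:conv}, uniformly on $|x|=\delta\sqrt t$,
  \[
    \frac W{Z^\pm_{\beta/2}}\to
    \frac{L\delta^{-\beta}(1-\phi(\ln\delta))}{1\mp\delta^\eps}
    \quad\text{as }t\to\infty .
  \]
  The right-hand side tends to $\kappa L$ as $\delta\to0$. Given
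  $0<\eta<\kappa L$ and any sufficiently small $\delta$, we can therefore find
  $T$ such that
  \[
    (\kappa L-\eta)Z^-_{\beta/2}-KZ^+_{\beta/2+1}<W<
    (\kappa L+\eta)Z^+_{\beta/2}+KZ^+_{\beta/2+1}
  \]
  on $|x|=\delta\sqrt t$, $t\ge T$, for every $K\ge0$. By \eqref{eq:univ},
  these inequalities also hold at $t=T$ in the ball $|x|\le\delta\sqrt T$ if
  $K$ is large. Since $b\ge0$, Kato's inequality and the maximum principle
  for the heat equation extend them, in non-strict form, to all $t\ge T$ and
  $|x|\le\delta\sqrt t$. Thus $|t^{\beta/2}W/w-\kappa L|\le\eta+K/t$ there.
\end{proof}

We turn to the correction to the profile. For $0\le s\le2$, define
\begin{align*}
  \mathcal MZ&=Z_t-\Delta Z-2\nabla\ln V\cdot\nabla Z
  -V^{p-1}(1-p\Phi^{p-1})Z,\\
  \mathcal L_sy&=-y''-\Big(\frac{e^{2\zeta}}2-m-k\Big)y'
  -mk(1-p\phi^{p-1})y-\frac s2e^{2\zeta}y .
\end{align*}
These operators are related by
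$\mathcal M(t^{-s/2}y(\zeta))=r^{-2}t^{-s/2}\mathcal L_sy$.

\begin{theorem}\label{t:out}
  The equation
  \begin{equation}\label{eq:psi}
    \mathcal L_\sigma\psi=H:=2e^{-\sigma\zeta}
    \big(k(\phi-\phi^p)-\sigma\phi'\big)
  \end{equation}
  has exactly one solution with $\psi=O(e^{m\zeta})$ as $\zeta\to-\infty$ and
  $\psi=o(e^{-\sigma\zeta})$ as $\zeta\to+\infty$. This solution is positive.
  If $|x|^{m+\sigma}u_0(x)\to0$ as $|x|\to\infty$, then, with $c$ from
  Lemma~\ref{l:v},
  \[
    \sup_{x\in\R^d}\Big|t^{\sigma/2}\big(F(x,t)-\phi(\zeta)\big)
    +c\,\psi(\zeta)\Big|\to0\quad\text{as }t\to\infty .
  \]
\end{theorem}

The proof rests on a family of barriers for $\mathcal M$. They exist because
$\Phi_t$ is a positive solution of $\mathcal MZ=0$ that decays, at fixed
$\zeta$, faster than the correction we are looking for.

\begin{lemma}\label{l:bar}
  (a) For $0\le s<2$ and $0<\nu<\beta$ there are a smooth function
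  $y\asymp\min(e^{\nu\zeta},e^{-s\zeta})$ and a constant $\theta>0$ such that
  $|y'|\le Cy$ and $\mathcal L_sy\ge\theta y$. We write
  $Y_{s,\nu}=t^{-s/2}y(\zeta)$.

  (b) Let $Z\in C^{2,1}(Q)$ satisfy $\mathcal MZ\le0$ and
  $Z\le CY_{\sigma,m}$. If $Z_+\to0$ as $t\to0$, locally uniformly in
  $x\ne0$, then $Z\le0$.
\end{lemma}

\begin{proof}
  (a) We have
  \begin{align*}
    \mathcal L_se^{\nu\zeta}&=\big((\beta-\nu)(\nu+\sigma)+o(1)\big)e^{\nu\zeta}
    &&\text{as }\zeta\to-\infty,\\
    \mathcal L_se^{-n\zeta}&=\big(\tfrac12(n-s)e^{2\zeta}+O(1)\big)e^{-n\zeta}
    &&\text{as }\zeta\to+\infty .
  \end{align*}
  Choose a smooth $y_0>0$ equal to $e^{\nu\zeta}$ near $-\infty$ and to
  $e^{-s\zeta}+Ke^{-(s+2)\zeta}$ near $+\infty$. If $K$ is large, then
  $\mathcal L_sy_0\ge c_0y_0$ outside a compact interval. Differentiating
  \eqref{eq:phi} gives $\mathcal L_2\phi'=0$, so
  \[
    \mathcal L_s|\phi'|=(1-s/2)e^{2\zeta}|\phi'|>0 .
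  \]
  By Theorem~\ref{t:sing}, $|\phi'|+|\phi''|\le Cy_0$. Hence
  $y=y_0+K'|\phi'|$ has the required properties for $K'$ large.

  (b) Note that $Y_{s,\nu}\asymp\max(r,\sqrt t)^{-s}\min(1,r/\sqrt t)^\nu$,
  and recall that $\sigma\le1$. Uniformly for $t$ in bounded intervals, it
  follows that $Y_{\sigma,m}/Y_{0,m}\to0$ as $r\to\infty$, and
  $Y_{\sigma,m}/Y_{3/2,m/2}\to0$ as $r\to0$. The maximum principle on large
  annuli gives $Z\le\eps(Y_{0,m}+Y_{3/2,m/2})$ for every $\eps>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:out}]
  Put $G=F-\Phi$ and $Y=Y_{\sigma,m}=t^{-\sigma/2}y(\zeta)$. For $d=1$ we
  argue on each half-line separately.

  \step1 We first bound $G$ by a multiple of $Y$. For $r>R_0$,
  \[
    F_t-\Delta F-2\nabla\ln v\cdot\nabla F-v^{p-1}(F-F^p)=0,
  \]
  and $\Phi$ solves the same equation with $V$ in place of $v$. Subtracting,
  we get $\widetilde{\mathcal M}G=S$, where
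  \begin{align*}
    \widetilde{\mathcal M}&=\partial_t-\Delta-2\nabla\ln v\cdot\nabla
    -v^{p-1}(1-A),\qquad A=p\int_0^1(\Phi+sG)^{p-1}ds,\\
    S&=2\nabla\ln(v/V)\cdot\nabla\Phi+(v^{p-1}-V^{p-1})(\Phi-\Phi^p).
  \end{align*}
  By Lemma~\ref{l:v}, Theorem~\ref{t:sing} and $\beta>\sigma+m$, we have for
  large $r$
  \[
    |S|\le Cr^{-2-\sigma}\min(e^{\beta\zeta},1)\le Cr^{-2}Y .
  \]
  Theorem~\ref{t:conv} shows that $A-p\Phi^{p-1}\to0$ uniformly as
  $t\to\infty$. Moreover, $|\nabla Y|\le CY/r$ and
  $|v/V-1|+r|\nabla\ln(v/V)|\le Cr^{-\sigma}$. So there are $R$ and $T$ such
  that $\widetilde{\mathcal M}Y\ge\frac\theta2r^{-2}Y$ for $r\ge R$ and
  $t\ge T$.

  After increasing $T$, Theorems~\ref{t:sing} and \ref{t:in} give
  \begin{equation}\label{eq:core}
    |G|\le|F-1|+|1-\Phi|\le Ct^{-\beta/2}\qquad\text{for }r\le R,\ t\ge T .
  \end{equation}
  On $r=R$ we have $Y\asymp t^{-(\sigma+m)/2}$, so $|G|\le CY$ there. At
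  $t=T$, estimate \eqref{eq:far} and the assumption on $u_0$ give
  \begin{equation}\label{eq:init}
    G(x,T)=o(r^{-\sigma})\quad\text{as }r\to\infty,
  \end{equation}
  so $|G|\le CY$ for $t=T$ and $r\ge R$. The functions $G$ and $Y$ and the
  coefficients of $\widetilde{\mathcal M}$ are bounded in the region under
  consideration. The maximum principle therefore yields
  \begin{equation}\label{eq:GY}
    |G|\le CY\qquad\text{for }r\ge R,\ t\ge T .
  \end{equation}

  \step2 Let $G_\lambda(x,t)=\lambda^\sigma G(\lambda x,\lambda^2t)$. By
  \eqref{eq:GY}, $|G_\lambda|\le CY\le Cr^{-\sigma}$ for $r\ge R/\lambda$ and
  $t\ge T/\lambda^2$. On each fixed annulus, $G_\lambda$ solves a linear
  equation whose coefficients and right-hand side are bounded for
  $t\ge T/\lambda^2$, uniformly in $\lambda$. The coefficients converge
  locally uniformly in $Q$ to those of $\mathcal M$. By \eqref{eq:tail} and
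  $(p-1)mk=2k$,
  \[
    \lambda^{\sigma+2}S(\lambda x,\lambda^2t)\to
    2c\,r^{-2-\sigma}\big(\sigma\phi'-k(\phi-\phi^p)\big)
    =-c\,r^{-2}t^{-\sigma/2}H(\zeta).
  \]
  By \eqref{eq:init}, $G_\lambda(\cdot,T/\lambda^2)\to0$ locally uniformly.
  Interior estimates give precompactness in $C_\loc(Q)$. Comparison with
  $\eps+C|x-x_0|^2+C't$ near each $x_0\ne0$ controls $G_\lambda$ at small
  times. Hence every limit point $G_\infty$ satisfies
  \begin{equation}\label{eq:Ginf}
    \mathcal MG_\infty=-c\,r^{-2}t^{-\sigma/2}H,\qquad|G_\infty|\le CY,\qquad
    G_\infty\to0\text{ as }t\to0,
  \end{equation}
  where the last limit is locally uniform in $x\ne0$. By
  Lemma~\ref{l:bar}(b), this problem has at most one solution, so the whole
  family $G_\lambda$ converges.

  \step3 Apply Step 2 to $\mu=\delta$ and $u_0=0$, for which $c>0$. By
  uniqueness, the solution of \eqref{eq:Ginf} is radial and invariant under
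  $G\mapsto\lambda^\sigma G(\lambda x,\lambda^2t)$. It therefore has the form
  $-c\,t^{-\sigma/2}\psi(\zeta)$. In terms of $\psi$, problem \eqref{eq:Ginf}
  is exactly \eqref{eq:psi} with the stated conditions at $\pm\infty$. This
  proves that $\psi$ exists and is unique. Since $H>0$,
  Lemma~\ref{l:bar}(b) gives $\psi\ge0$, and \eqref{eq:psi} excludes a zero
  minimum.

  For general $\mu$ and $u_0$, linearity and uniqueness now give
  $G_\infty=-c\,t^{-\sigma/2}\psi$. Taking $\lambda=\sqrt t$, we see that
  $t^{\sigma/2}G+c\psi\to0$ uniformly for bounded $\zeta$. For large
  $|\zeta|$ we use \eqref{eq:core} and \eqref{eq:GY}, which give
  \[
    |t^{\sigma/2}G+c\psi|\le Cy(\zeta)+Ct^{(\sigma-\beta)/2}.
  \]
  Since $y(\pm\infty)=0$, the convergence is uniform in $\R^d$.
\end{proof}

\begin{remark}
  For a point source, Theorem~\ref{t:out} gives
  \[
    t^{\sigma/2}\sup_{\R^d}|F-\Phi|\to c_1\alpha^{-\sigma/k}\max\psi>0,
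  \]
  so the exponent $\sigma/2$ is optimal. For the half-line problem of
  \cite{GM12} we have $v=L(x+a)^{-m}$, where $mLa^{-m-1}=\alpha$. Here
  $c=ma$, and substitution in \eqref{eq:psi} shows that
  $\psi=-e^{-\zeta}\phi'/m$. Theorems~\ref{t:in} and \ref{t:out} become
  \begin{align*}
    v(x)-u(x,t)&\sim\kappa L\,t^{-\frac{p+1}{p-1}}
    \Big((x+a)^{m+2}+\frac{m+2}{m+1}\,\frac{a^{2m+3}}{(x+a)^{m+1}}\Big)
    &&\text{for fixed }x,\\
    F(x,t)&=\phi(\zeta)+a\,t^{-1/2}e^{-\zeta}\phi'(\zeta)+o(t^{-1/2})
    &&\text{uniformly in }x .
  \end{align*}
\end{remark}

\section{Long time behavior at and above the Serrin exponent}\label{s:super}

For $p\ge p^*$ a point source is not admissible, but a distributed one is.
The limit profile is then that of the linear heat equation. This remains true
at $p=p^*$, where the steady state has a logarithmic correction \cite{V81}.

\begin{theorem}\label{t:super}
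  Let $d\ge3$ and $p\ge p^*$. Let $\mu$ and $u_0$ be bounded functions, with
  $u_0/v\to0$ at infinity. Then, for every $M>0$,
  \[
    \sup_{|x|\le M\sqrt t}|F-\phi_0(\zeta)|\to0\quad\text{as }t\to\infty,
    \qquad
    \phi_0(\zeta)=\frac1{\Gamma(\frac d2-1)}
    \int_{e^{2\zeta}/4}^\infty s^{\frac d2-2}e^{-s}\,ds .
  \]
\end{theorem}

\begin{proof}
  We normalize by the spherical mean $\bar v(r)$ of $v$.

  \step1 The function $v$ is continuous and positive, lies below the Newtonian
  potential of $\mu$, and satisfies $\int v^p\le\int\mu$. In particular,
  $r^2v^{p-1}$ is bounded. By Harnack's inequality, $v\asymp\bar v(R)$ on
  $\{R/2<r<2R\}$ for large $R$. Since $v\in L^p$, this gives $r^dv^p\to0$. As
  $d(p-1)\ge2p$, we conclude that $r^2v^{p-1}\to0$.

  Therefore every limit point of
  $\tilde v_\lambda=v(\lambda x)/\bar v(\lambda)$ is positive and harmonic in
  $\R^d\setminus\{0\}$. It equals $a+(1-a)r^{2-d}$ for some $a\in[0,1]$. For
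  $r>R_0$, subharmonicity makes $r^{d-2}\bar v$ a convex function of
  $r^{d-2}$. This function is bounded, hence non-increasing, and so $a=0$.
  Thus $\tilde v_\lambda\to r^{2-d}$, and
  $\bar v(2r)/\bar v(r)\to2^{2-d}$. Iterating the last relation over dyadic
  radii, and using the monotonicity of $r^{d-2}\bar v$, we find for large
  $\lambda$
  \begin{equation}\label{eq:potter}
    \tilde v_\lambda\le Cg\ \text{ in }\R^d,\quad
    g:=r^{3/2-d}+r^{2-d},\qquad
    \tilde v_\lambda\ge c_0\max(r,1/\lambda)^{2-d}\ \text{ in }B_1 .
  \end{equation}

  \step2 By comparison, $u\le Cv$. The function
  $W_\lambda=(v-u)(\lambda x,\lambda^2t)/\bar v(\lambda)$ solves
  \[
    \partial_tW_\lambda-\Delta W_\lambda=-b_\lambda W_\lambda,\qquad
    b_\lambda=\lambda^2b(\lambda x,\lambda^2t),
  \]
  with $b$ as in \eqref{eq:b}. By Step 1, $0\le b_\lambda\le Cr^{-2}$, and
  $b_\lambda\to0$ for $x\ne0$. The initial values of $W_\lambda$ are bounded
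  by $Cg$ and converge to $r^{2-d}$. Hence
  \[
    |W_\lambda|\le Ce^{t\Delta}g\le
    C(r+\sqrt t)^{3/2-d}+C(r+\sqrt t)^{2-d}.
  \]
  The product of this bound with $r^{-2}$ is integrable over
  $B_1\times(0,1)$ and bounded for $r\ge1$. Dominated convergence in Duhamel's
  formula gives $W_\lambda(\cdot,1)\to e^{\Delta}r^{2-d}$ in $L^1_\loc$. By
  interior estimates, the convergence is locally uniform for $x\ne0$.
  Consequently,
  \[
    F(\lambda x,\lambda^2)=1-\frac{W_\lambda(x,1)}{\tilde v_\lambda(x)}
    \to1-r^{d-2}e^{\Delta}r^{2-d}=\phi_0(\ln r)
  \]
  locally uniformly for $x\ne0$. Finally, \eqref{eq:potter} gives
  $|F(\lambda x,\lambda^2)-1|\le C\max(r,1/\lambda)^{d-2}$ in $B_1$. Since
  $\phi_0(-\infty)=1$, the convergence is uniform for $r\le M$.
\end{proof}

\end{document}
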